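# Subnormality of unbounded composition operators: a characterization and the exact scope of the known criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize subnormality of densely defined composition operators in $L^2$-spaces by a kernel version of Lambert's criterion, with no assumption on domains of powers. We show that the consistency condition of Budzyński, Jabłoński, Jung and Stochel is not necessary for subnormality. We determine all ergodic symbols for which it is always necessary, and all for which Lambert's criterion remains valid. Finally, for every $k$ we construct a non-subnormal composition operator that satisfies the Halmos–Bram condition and whose $k$-generated restrictions are all subnormal.

## 1. Introduction

Let $(X,\mathcal A,\mu)$ be a $\sigma$-finite measure space. Let $\phi\colon X\to X$ be measurable with $\phi_*\mu:=\mu\circ\phi^{-1}\ll\mu$. The operator $C_\phi f=f\circ\phi$ acts in $L^2(\mu)$ on its maximal domain. Put $h_n=d\phi^n_*\mu/d\mu$ and $h=h_1$. A densely defined operator is *subnormal* if it has a normal extension in a possibly larger Hilbert space.

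We use the following facts from [1, §§3, 4, 6].

- $\|f\circ\phi^n\|^2=\int|f|^2h_n\,d\mu$, and $C_\phi$ is densely defined iff $h<\infty$ a.e.
- $\mathcal D^\infty(C_\phi)=\bigcap_n\mathcal D(C_\phi^n)$ is dense iff all $h_n$ are finite a.e. It is then a core.
- If $C_\phi$ is hyponormal, in particular if it is subnormal, then $h>0$ a.e.

### Known results

There are two established tests for subnormality of $C_\phi$.

**(L)** For a.e. $x$, $(h_n(x))_{n\ge0}$ is a Stieltjes moment sequence.

**(CC)** $h<\infty$ a.e., and there is a measurable family $P(x,\cdot)$ of probability measures on $[0,\infty)$ such that
$$\int_{\phi^{-1}\Delta}P(x,\sigma)\,d\mu(x)=\int_\Delta\int_\sigma t\,P(x,dt)\,d\mu(x)\qquad(\Delta\in\mathcal A,\ \sigma\text{ Borel}).$$

This form of (CC) is the consistency condition together with injectivity [2, Theorem 7]. For bounded $C_\phi$, each test is equivalent to subnormality [7, 2].

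In the unbounded case, subnormality and density of $\mathcal D^\infty(C_\phi)$ imply (L) [1, Corollary 10.3]. However, (L) does not imply hyponormality. This is known for a tree with infinite branching [6] and for a loop with at least two branches [3]. The most recent results concern the map
$$\mathcal G_p:\qquad X=\mathbb Z_+,\quad\phi(j+1)=j,\quad\phi(0)=p-1,$$
which is a $p$-cycle with one branch. Condition (L) implies subnormality for $\mathcal G_1$, but does not imply hyponormality for $\mathcal G_p$ with $p\ge2$ [4, Theorems 1.1 and 1.2].

Condition (CC) always implies subnormality [2, Theorem 9]. In [3] it is called the only efficient tool for verifying subnormality of unbounded composition operators. The converse is known under determinacy assumptions [2, 3, 5]. To my knowledge it was undecided in general.

For arbitrary operators, Bishop [8] and Foiaş [9] characterized subnormality by the existence of a semispectral measure on $\mathbb C$. The known characterizations by inequalities, such as [10], require an invariant domain; see [2, §1.1] and [11].

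### New results

Call an $r\times r$ matrix polynomial $R(z)=\sum R^{pq}z^p\bar z^q$ *positive* if $R(z)\ge0$ for all $z\in\mathbb C$. Whenever it makes sense, put
$$\Lambda_S(R;f)=\sum_{p,q,i,j}R^{pq}_{ij}\langle S^pf_i,S^qf_j\rangle,\qquad f=(f_1,\dots,f_r).$$

**Theorem A.** *For a densely defined operator $S$ in a Hilbert space $\mathcal H$, the following are equivalent.*

1. *$S$ is subnormal.*
2. *There is a normalized positive operator-valued measure $F$ on $[0,\infty)$ with $\langle F(\sigma)Sf,Sf\rangle=\int_\sigma t\,\langle F(dt)f,f\rangle$ for all $f\in\mathcal D(S)$ and all Borel $\sigma$.*
3. *$\Lambda_S(R;f)\ge0$ for all $r$, all $f\in\mathcal D(S)^r$, and all positive $R=\sum_{p,q=0}^1R^{pq}z^p\bar z^q$.*

Condition (CC) is the case of (2) in which $F(\sigma)$ is multiplication by $P(\cdot,\sigma)$.

Call $\Delta\in\mathcal A$ *admissible* if $\mu(\Delta)<\infty$ and, for each $j\ge1$, $h\circ\phi^j$ is essentially bounded away from $0$ on $\Delta$. In a discrete space every finite set is admissible. A *test function* is a linear combination of indicators of admissible sets. A *test kernel* is a finite sum $\sum c_{ij}f_i(x)\overline{f_j(y)}$, where $(c_{ij})$ is Hermitian and the $f_i$ are test functions.

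**Theorem B (Lambert's theorem for unbounded operators).** *A densely defined $C_\phi$ is subnormal if and only if $h>0$ a.e. and the following holds. Whenever $K_0,\dots,K_n$ are test kernels such that*
$$G_t(x,y)=\sum_{k=0}^nt^kK_k(\phi^{n-k}x,\phi^{n-k}y)$$
*is a positive semidefinite kernel on $X$ for every $t>0$, one has*
$$\sum_{k=0}^n\int K_k(x,x)\,d\mu(x)\ge0.$$

If $\mathcal D^\infty(C_\phi)$ is dense, the same proof allows it as the space of test functions. Lambert's condition then corresponds to the rank-one choice $K_k(x,y)=c_k\chi_\Delta(\phi^kx)\chi_\Delta(\phi^ky)$, with $\sum c_kt^k\ge0$ on $(0,\infty)$.

The next theorem determines the scope of (L) and (CC). The hypothesis $\phi_*m\sim m$ only says that $h>0$. *Ergodic* means that every set with $\phi^{-1}E=E$ modulo null sets is null or conull.

**Theorem C (classification).** *Let $\phi$ be an ergodic transformation of a standard Borel probability space $(X,\mathcal A,m)$ with $\phi_*m\sim m$. Let $\mu$ range over the $\sigma$-finite measures equivalent to $m$.*

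- *(a) If $\phi$ is invertible modulo null sets, or is isomorphic to $\mathcal G_1$, then (CC), subnormality and (L) are equivalent for every $\mu$.*
- *(b) If $\phi$ is isomorphic to $\mathcal G_2$, then (CC) and subnormality are equivalent for every $\mu$. For some $\mu$, (L) holds and $C_\phi$ is not hyponormal.*
- *(c) In every other case there is a $\mu$ for which $C_\phi$ is subnormal, $\mathcal D^\infty(C_\phi)$ is dense, and (CC) fails. There is another $\mu$ for which (L) holds and $C_\phi$ is not hyponormal.*

The assertions about (L) for $\mathcal G_p$ are from [4]. Theorem C covers every surjective self-map of a countable set with connected graph. Part (c) also applies to the doubling map and the Gauss map.

Finally, the size $r$ in Theorem A cannot be bounded, even for composition operators.

**Theorem D.** *For every $k\ge1$ there is a non-subnormal composition operator $C$ over a locally finite tree with one branching vertex such that:*

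1. *$\sum_{p,q}\langle C^qf_p,C^pf_q\rangle\ge0$ for every finite sequence $(f_p)$ in $\mathcal D^\infty(C)$ (the Halmos–Bram condition);*
2. *for all $f_1,\dots,f_k\in\mathcal D^\infty(C)$, the restriction of $C$ to $\operatorname{span}\{C^nf_i:n\ge0,\ i\le k\}$ is subnormal.*

*In particular, $C$ is hyponormal and satisfies (L).*

Thus an operator $S$ with invariant domain need not be subnormal even if $(\langle S^pf,S^qf\rangle)_{p,q}$ is a complex moment sequence for every $f$ in its domain. See [11] for this circle of problems.

**Sources of ideas.** Condition A(2) is modelled on Embry's bounded criterion [12]. The finite-dimensional link between inequalities like A(3) and normal matrices appears in [13, 14], and passing to a limit of normal operators goes back to [8]. Measures with equal moments and different supports underlie the examples in [3, 4, 6]. The separation method of Section 5 is due to Berg, Christensen and Jensen and to Schmüdgen; see [15, §6.3].

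## 2. Proof of Theorem A

If $N$ is normal and $R$ is positive, realize $N$ as multiplication by a function $\zeta$ in an $L^2$-space. Then
$$\Lambda_N(R;f)=\int\sum_{i,j}R_{ij}(\zeta)f_i\bar f_j\ge0.\tag{2.1}$$

**(1)⇒(2).** For a normal extension $N$, compress the spectral measure of $N^*N$ to $\mathcal H$.

**(2)⇒(3).** Let $E=\operatorname{span}\{f_i\}$ and $E'=E+SE$. On the finite-dimensional space $E'$ write
$$\langle F(dt)u,v\rangle=Q_t(u,v)\,\nu(dt),$$
where $\nu$ is a finite measure and the $Q_t$ are positive semidefinite forms. For a.e. $t$ we have $Q_t(Su,Sv)=tQ_t(u,v)$ on $E$.

Hence the finite-dimensional Hilbert space $E'/\ker Q_t$ has a unitary $U_t$ with $[Su]=\sqrt t\,U_t[u]$ for $u\in E$. By (2.1), $\sum R^{pq}_{ij}Q_t(S^pf_i,S^qf_j)\ge0$. Integrating in $t$ gives (3).

**(3)⇒(1).** Let $E\subset\mathcal D(S)$ have basis $f_1,\dots,f_r$. Consider the convex cone generated by the Hermitian matrices
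$$\big[z^pa_i\,\overline{z^qa_j}\big]_{(p,i),(q,j)},\qquad z\in\mathbb C,\ a\in\mathbb C^r,$$
where $p,q\in\{0,1\}$. The linear functionals nonnegative on this cone correspond exactly to the positive $R$ in (3). By the bipolar theorem, the Gram matrix $[\langle S^pf_i,S^qf_j\rangle]$ lies in the closure of the cone.

Consequently, for each $\alpha=(E,\varepsilon)$ with $0<\varepsilon<1$, there are a finite-dimensional Hilbert space $\mathcal H_\alpha$, a diagonal operator $N_\alpha$ on it, and a linear map $J_\alpha\colon E\to\mathcal H_\alpha$ such that
$$|\langle N_\alpha^pJ_\alpha f,N_\alpha^qJ_\alpha g\rangle-\langle S^pf,S^qg\rangle|\le\varepsilon\|f\|\|g\|\qquad(f,g\in E,\ p,q\in\{0,1\}).$$

Direct the indices by increasing $E$ and decreasing $\varepsilon$. Let $\mathcal H'$ be the Hilbert space ultraproduct of the $\mathcal H_\alpha$ along an ultrafilter containing all tails. For $f\in\mathcal D(S)$ put $Jf=(J_\alpha f)_\alpha$ and $Tf=(N_\alpha J_\alpha f)_\alpha$. Then $J$ extends to an isometry on $\mathcal H$. Also $\|Tf\|=\|Sf\|$, and $\langle Tf,Jg\rangle=\langle Sf,g\rangle$ for all $g\in\mathcal H$. Therefore $Tf=JSf$.

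The formula $\pi(\psi)=(\psi(N_\alpha))_\alpha$ defines a $*$-representation of $C_0(\mathbb C)$ on $\mathcal H'$. On its essential subspace $\mathcal H''$ it is the functional calculus of a normal operator $N$.

Choose $\psi_n\in C_c(\mathbb C)$ with $0\le\psi_n\le1$ and $\psi_n=1$ on $|z|\le n$. Since $|1-\psi_n(z)|\le|z|/n$,
$$\|Jf-\pi(\psi_n)Jf\|\le\|Sf\|/n\qquad(f\in\mathcal D(S)).$$
So $J\mathcal H\subset\mathcal H''$. Moreover
$$N\psi_n(N)Jf=\pi(z\psi_n)Jf=\pi(\psi_n)Tf=\psi_n(N)JSf.$$
Let $n\to\infty$. Since $N$ is closed, $Jf\in\mathcal D(N)$ and $NJf=JSf$. ∎

## 3. Proof of Theorem B

### Sufficiency

Consider the sets $\Delta$ of finite measure on which $h$ is bounded and each $h\circ\phi^j$, $j\ge0$, is bounded away from $0$. For these sets both $\Delta$ and $\phi^{-1}\Delta$ are admissible.

These sets exhaust $X$. Indeed, for a probability $m\sim\mu$ and $\varepsilon>0$, we can choose $c_j>0$ with $m(h\circ\phi^j<c_j)<\varepsilon2^{-j}$. So the simple functions carried by such sets form a core. It suffices to verify A(3) for $f_1,\dots,f_r$ in this core.

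Given $R$, put
$$K^{pq}(x,y)=\sum_{i,j}R^{pq}_{ij}f_i(\phi^px)\overline{f_j(\phi^qy)}.$$
Define test kernels by $K_0=K^{00}$, $K_n=K^{11}$, and $K_k=\sum_{p,q}K^{pq}$ for $0<k<n$. Put
$$w_i(z,x)=\sum_{l=0}^{n-1}z^lf_i(\phi^{n-l}x).$$
Then $G_t(x,y)$ is the mean of $\sum_{i,j}R_{ij}(z)w_i(z,x)\overline{w_j(z,y)}$ over the circle $|z|^2=t$. Hence $G_t$ is positive semidefinite, and the hypothesis gives
$$\int(K^{00}+K^{11})(x,x)\,d\mu+(n-1)\Lambda_{C_\phi}(R;f)\ge0.$$
Letting $n\to\infty$ gives $\Lambda_{C_\phi}(R;f)\ge0$. Theorem A applies.

### Necessity

Let $C_\phi$ be subnormal. Then $h>0$ a.e., so a set is null iff its preimage is null. Write
$$K_k(x,y)=\sum_i\epsilon_{ki}f_{ki}(x)\overline{f_{ki}(y)}$$
with real $\epsilon_{ki}$ and test functions $f_{ki}$. Let $Tu=u\circ\phi$ act on a.e. classes of measurable functions. It is injective. Let $M$ be the $\mathbb C[z]$-module generated by the $f_{ki}$, with $z$ acting as $T$.

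**Claim 1.** *If a linear functional $\xi$ on $M$ satisfies $\xi T=\zeta\xi$ for some $\zeta\in\mathbb C$, then $\sum\epsilon_{ki}|\xi(f_{ki})|^2\ge0$.*

Point evaluations span the dual of any finite-dimensional space of functions. So positivity of $G_t$ gives
$$0\le\sum t^k\epsilon_{ki}|\xi(T^{n-k}f_{ki})|^2=\sum t^k|\zeta|^{2(n-k)}\epsilon_{ki}|\xi(f_{ki})|^2.$$
If $\zeta\ne0$, take $t=|\zeta|^2$.

If $\zeta=0$, write $M\cong\mathbb C[z]^d\oplus M_0$, where $M_0$ is the finite-dimensional torsion part. The map $T$ is injective, hence surjective, on $M_0$, so $\xi$ vanishes there. Thus $\xi(p\oplus u)=a\cdot p(0)$ for some $a\in\mathbb C^d$. Apply the previous case to $p\oplus u\mapsto a\cdot p(\zeta')$ and let $\zeta'\to0$. This proves Claim 1.

Realize a normal extension of $C_\phi$ as multiplication by a function $\zeta$ in $L^2(\Omega)$. Write $f\mapsto\hat f$ for the embedding of $L^2(\mu)$.

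**Claim 2.** *If $g_0,\dots,g_l$ are test functions and $\sum T^jg_j=0$, then $\sum\zeta^j\hat g_j=0$ a.e.*

First, if $Tu$ equals a test function a.e., then so does $u$. Indeed, $u$ has finitely many essential values, and for $E=\{u\ne0\}$ the set $\phi^{-1}E$ is admissible. Hence $h\circ\phi^j$ is essentially bounded away from $0$ on $E$ for each $j\ge0$. Since $\int_Eh\,d\mu=\mu(\phi^{-1}E)<\infty$, also $\mu(E)<\infty$.

Now put $u_i=\sum_{j\ge i}T^{j-i}g_j$. Then $u_0=0$ and $Tu_{i+1}=u_i-g_i$. By induction every $u_i$ is a test function and lies in $\mathcal D(C_\phi)$. So $\hat u_i=\hat g_i+\zeta\hat u_{i+1}$. As $u_{l+1}=0$, this proves Claim 2.

By Claim 2, $f\mapsto\hat f$ extends from the span of the $f_{ki}$ to a linear map from $M$ to measurable functions on $\Omega$, with $\widehat{Tf}=\zeta\hat f$. Choose representatives on a countable basis of $M$. For a.e. $\omega$, the functional $f\mapsto\hat f(\omega)$ then satisfies the hypothesis of Claim 1. Therefore
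$$\sum_k\int K_k(x,x)\,d\mu=\sum\epsilon_{ki}\|f_{ki}\|^2=\int_\Omega\sum\epsilon_{ki}|\hat f_{ki}|^2\ge0.\qquad∎$$

## 4. Proof of Theorem C

Relations between sets are understood modulo null sets. All measures on $X$ are absolutely continuous with respect to $m$. Since $X$ is standard, $\phi$ is invertible modulo null sets iff $\phi^{-1}\mathcal A=\mathcal A$.

### 4.1. The exceptional symbols

**The maps $\mathcal G_1$ and $\mathcal G_2$.** Put $e=\chi_{\{0\}}$ and $\gamma_n=\|C_\phi^ne\|^2$. By [3, Proposition 4.3.4], (CC) holds on $\mathcal G_p$ iff
$$0\le\sum\gamma_{i+j}\lambda_i\bar\lambda_j\le\sum\gamma_{i+j+1}\lambda_i\bar\lambda_j\tag{4.1}$$
for all finite sequences $(\lambda_i)$.

Suppose $C_\phi$ is subnormal, and let $\omega$ be the scalar spectral measure at $e$ of a normal extension. Since $\phi^2(0)=0$, we have $\phi^{-n}\{0\}\subset\phi^{-n-2}\{0\}$. Hence $\langle C_\phi^{n+2}e,C_\phi^ne\rangle=\gamma_n$, and
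$$\gamma_n=\int|z|^{2n}d\omega=\int|z|^{2n}\operatorname{Re}(z^2)\,d\omega.$$
Because $\operatorname{Re}(z^2)\le|z|^2$, (4.1) follows. So subnormality implies (CC). The assertions about (L) are [4, Theorems 1.1 and 1.2].

**Invertible maps.** All $h_n$ are finite, so only (L)⇒(CC) needs proof. Discard an invariant null set. We may then assume that $\phi$ is a Borel automorphism, that (L) holds everywhere, and that
$$0<h_n<\infty,\qquad h_{n+k}(x)=h_k(x)h_n(\phi^{-k}x)\qquad(n,k\in\mathbb Z).$$
Every tail of $(h_n(x))_{n\in\mathbb Z}$ is a Stieltjes moment sequence. By the two-sided Stieltjes theorem [15, §6.4], the whole sequence has a representing measure on $(0,\infty)$.

On the set $\{h_2=h^2\}$ this measure is $\delta_{h(x)}$. That set is invariant, and on it we put $P(x,\cdot)=\delta_{h(x)}$.

Off this set, the Cauchy–Schwarz inequality shows that $h(\phi^{-n}x)=h_{n+1}(x)/h_n(x)$ is strictly increasing in $n$. Let $\theta(x)$ be the first rational, in a fixed enumeration, strictly between the infimum and supremum of this sequence. The Borel set $\{x:h(\phi x)\le\theta(x)<h(x)\}$ meets each remaining orbit exactly once.

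On this transversal, choose representing measures $P(x,\cdot)$ by the Jankov–von Neumann selection theorem [16, Theorem 18.1]. The choice is Borel outside a null set. Extend it by
$$P(\phi^{-k}x,dt)=t^kP(x,dt)/h_k(x)\qquad(k\in\mathbb Z).$$
Then $h(x)P(\phi^{-1}x,dt)=tP(x,dt)$ for a.e. $x\in X$, which is (CC).

From now on $\phi$ is as in (c).

### 4.2. Forks

A *lift* of a probability $\lambda$ is a probability $\lambda'$ with $\phi_*\lambda'=\lambda$. Say that $Y$ *covers* $E$ if $m|_E\ll\phi_*(m|_Y)$. In that case every $\lambda$ carried by $E$ has a lift carried by $Y$, namely $(u\circ\phi)\,m|_Y$ with $u=d\lambda/d\phi_*(m|_Y)$. Since $X$ covers $X$, lifts always exist. Put
$$\tau_E(x)=\inf\{n\ge0:\phi^nx\in E\}.$$

**Lemma 1.** *There are sets $A,B$ with $m(B)>0$ and $B\subset\phi^{-1}A$ such that:*

- *(F1) $B\cap\phi^{-1}B=B\cap\phi^{-2}B=\varnothing$.*
- *(F2) Every probability $\lambda$ carried by $A$ has successive lifts $\lambda_0,\lambda_1,\dots$, starting with $\phi_*\lambda_0=\lambda$, such that $\lambda_0(B)=0$ and $\lambda_n(A)=0$ for all $n\ge0$.*

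*Proof.* **Case 1: $\phi^2x\ne x$ a.e.** Choose $\Delta\notin\phi^{-1}\mathcal A$ and let $u=d\phi_*(m|_\Delta)/d\phi_*m$. The set $A_0=\{0<u<1\}$ is not null, since otherwise $\Delta=\phi^{-1}\{u=1\}$. The set $D=\Delta\cap\phi^{-1}A_0$ covers $A_0$, and $X\setminus D$ covers $X$. Choose $k\le\infty$ such that $A=A_0\cap\{\tau_D=k\}$ is not null.

- If $k<\infty$, put $B=D\cap\phi^{-1}A$ and always lift into $X\setminus D$. Then $\lambda_n$ is carried by $\{\tau_D=k+n+1\}$.
- If $k=\infty$, put $B=\phi^{-1}A\setminus D$. Lift first into $D$ and then arbitrarily. Every $\lambda_n$ is carried by $\{\tau_D<\infty\}$.

In both cases $m(B)>0$ and (F2) holds. Let $U$ run through a countable algebra that separates points. The sets $U\setminus(\phi^{-1}U\cup\phi^{-2}U)$ have conull union. Intersecting $B$ with a suitable one gives (F1) and preserves (F2).

**Case 2: $Z=\{x:\phi^2x=x\}$ is not null.** There are no two disjoint non-null forward invariant sets $Z_1,Z_2$, because the sets $\bigcup_n\phi^{-n}Z_i$ would be disjoint and invariant. Identifying $X$ with a subset of $[0,1]$, we conclude that $\min(x,\phi x)$ is a.e. constant on $Z$. So $Z$ is a single cycle of length $p\le2$.

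Put $D_n=\phi^{-n}(\phi^{-1}Z\setminus Z)$. By ergodicity, $X=Z\sqcup D_0\sqcup D_1\sqcup\cdots$. No $D_n$ is null, since $\phi$ is not invertible. Not all $D_n$ are atoms, since $\phi$ is not isomorphic to $\mathcal G_p$.

Let $n$ be least such that $D_n$ is not an atom. Then $\phi$ maps $D_n$ into the single point $D_{n-1}$, or into $Z$ if $n=0$. Choose disjoint non-null sets $B,B'\subset D_n$ on which $\phi$ is constant, with values $a$ and $a'$. Put $A=\{a\}$.

If $a=a'$, lift $\delta_a$ into $B'$. If $a\ne a'$, then $Z=\{a,a'\}$; lift $\delta_a$ to $\delta_{a'}$ and then into $B'$. All further lifts lie in $D_{n+1},D_{n+2},\dots$. Both (F1) and (F2) follow. ∎

A *ray* is a sequence $(\rho_n)_{n\in\mathbb Z}$ of probabilities such that $\phi_*\rho_{n+1}=\rho_n$ and the $\rho_n$ with $n\ge0$ are mutually singular. We construct two rays.

Let $\rho_0$ be the normalization of $m|_B$, and put $\rho_{-n}=\rho'_{-n}=\phi_*^n\rho_0$ for $n\ge1$. Let $\rho'_0,\rho'_1,\dots$ be the lifts of $\rho_{-1}$ given by (F2).

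The set $X\setminus B$ covers $A$ by (F2). It covers $X\setminus A$ because $B\subset\phi^{-1}A$. So $\rho_0$ has successive lifts $\rho_1,\rho_2,\dots$ carried by $X\setminus B$. For $n\ge0$,
$$\rho_n\text{ is carried by }\{\tau_B=n\},\qquad\rho'_n\text{ is carried by }\{\tau_A=n+1\}.\tag{4.2}$$
Thus $\rho$ and $\rho'$ are rays. By (F1), (F2) and $B\subset\phi^{-1}A$,
$$\rho_n(B)=0\quad(n\ge-2,\ n\ne0),\qquad\rho'_n(A)=\rho'_n(B)=0\quad(n\ge0).\tag{4.3}$$

**Lemma 2.** *There is a $\sigma$-finite $\mu_0\sim m$ with $\phi_*\mu_0=2\mu_0$.*

*Proof.* Every ray gives a nonzero $\sigma$-finite solution $\sum_n2^n\rho_n$ of this equation. A countable sum of $\sigma$-finite solutions with small enough positive coefficients has an a.e. finite density, by the Borel–Cantelli lemma. So there is a solution $\mu_0$ for which $Z=\{d\mu_0/dm>0\}$ is maximal.

The equation gives $Z\subset\phi^{-1}Z$. Suppose $D=\phi^{-1}Z\setminus Z$ is not null. The sets $\phi^{-n}D$ are disjoint, so the normalization of $m|_D$, with its images and successive lifts, forms a ray. This contradicts maximality. Hence $Z$ is invariant, and $Z=X$. ∎

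### 4.3. Construction of the measures

Suppose $(a_n)_{n\ge0}$, $(b_n)_{n\ge0}$ and $(s_n)_{n\in\mathbb Z}$ are positive sequences with
$$s_n=a_n+b_n\quad(n\ge0),\qquad\sum_{n<0}s_n<\infty.\tag{4.4}$$
For $\varepsilon>0$ define
$$\mu_1=\sum_{n<0}s_n\rho_n+\sum_{n\ge0}(a_n\rho_n+b_n\rho'_n),\qquad\mu=\mu_1+\varepsilon\mu_0.$$
Then
$$\phi_*^k\mu_1=\sum_{n<0}s_{n+k}\rho_n+\sum_{n\ge0}(a_{n+k}\rho_n+b_{n+k}\rho'_n)\qquad(k\ge0).\tag{4.5}$$
These measures are $\sigma$-finite by (4.2). So $\mu\sim m$ is $\sigma$-finite, and $\mathcal D^\infty(C_\phi)$ is dense in $L^2(\mu)$. By (4.3),
$$\mu_1(B)\ge a_0,\qquad\mu_1(\phi^{-1}B)\le a_1+\sum_{n\le-2}s_n.\tag{4.6}$$
Fix sets $X_l\uparrow X$ of finite measure for $\mu_0+\mu_1+\phi_*\mu_1$.

The sequences will come from Euler's identity
$$\sum_{j\ge0}c_jw^j=\prod_{i\ge0}(1+wq^i),\qquad c_j=\frac{q^{j(j-1)/2}}{(1-q)\cdots(1-q^j)},\quad c_0=1.$$
Take $q=10^{-4}$ and $t_j=q^{-j}/10$. Thus $t_0=1/10$ and $t_j\ge1000$ for $j\ge1$. Setting $w=-q^{-n}$ gives
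$$\sum_{j\ge0}(-1)^jc_jt_j^n=0\qquad(n\ge0).\tag{4.7}$$
Setting $w=1$ and $w=1/q$, and using $\prod_{i\ge0}(1+q^i)<2.001$, gives
$$\sum_{j\ge1}c_j<1.1,\qquad\sum_{j\ge1}c_jt_j<2100.\tag{4.8}$$

### 4.4. Subnormality without (CC)

Put $\alpha_0=1$ and $\beta_0=-1$. For $j\ge1$ put $\alpha_j=1/100$ and $\beta_j=100(-1)^{j+1}$. Define
$$a_n=\sum_jc_j\alpha_j^2t_j^n,\qquad b_n=\sum_jc_j\beta_j^2t_j^n,\qquad s_n=\sum_jc_j(\alpha_j+\beta_j)^2t_j^n.$$
Since $\alpha_j\beta_j=-(-1)^j$, (4.7) gives $s_n=a_n+b_n$ for $n\ge0$.

The term $j=0$ is absent from $s_n$. Hence $s_n\le1.1\cdot101^2\cdot10^{3n}$ for $n<0$. So (4.4) holds and $\sum_{n\le-2}s_n<0.02$. Also $a_0>1$ and $a_1<0.31$. By (4.6),
$$\mu_1(B)>1,\qquad\mu_1(\phi^{-1}B)<1/3.\tag{4.9}$$

**$C_\phi$ is subnormal.** The maps $f\mapsto f\circ\phi$ are isometries $L^2(\rho_n)\to L^2(\rho_{n+1})$ and $L^2(\rho'_n)\to L^2(\rho'_{n+1})$. Form the two inductive limits and glue them along their common subspace $L^2(\rho_{-1})$, making its two orthogonal complements orthogonal to each other. This gives a Hilbert space $\mathcal L$ and isometries $J_n\colon L^2(\rho_n)\to\mathcal L$ and $J'_n\colon L^2(\rho'_n)\to\mathcal L$ with
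$$J_{n+1}(f\circ\phi)=J_nf,\qquad J'_{n+1}(f\circ\phi)=J'_nf,\qquad J_n=J'_n\ \text{ for }n<0.$$

Define $V\colon L^2(\mu_1)\to\ell^2(\mathbb Z_+\times\mathbb Z;\mathcal L)$ by
$$(Vf)(j,n)=\sqrt{c_jt_j^n}\,(\alpha_jJ_nf+\beta_jJ'_nf).$$
For $n<0$, the sum $\sum_j\|(Vf)(j,n)\|^2$ equals $s_n\int|f|^2d\rho_n$. For $n\ge0$ the cross terms cancel by (4.7), and the sum equals $a_n\int|f|^2d\rho_n+b_n\int|f|^2d\rho'_n$. So $V$ is an isometry.

The operator $(Nu)(j,n)=\sqrt{t_j}\,u(j,n-1)$, on its maximal domain, is an orthogonal sum of multiples of unitaries. It is therefore normal. It satisfies $NVf=V(f\circ\phi)$ whenever $f,f\circ\phi\in L^2(\mu_1)$. Thus $C_\phi$ is subnormal in $L^2(\mu_1)$.

In $L^2(\varepsilon\mu_0)$, $C_\phi$ is $\sqrt2$ times an isometry. The diagonal embedding of $L^2(\mu)$ into $L^2(\mu_1)\oplus L^2(\varepsilon\mu_0)$ now shows that $C_\phi$ is subnormal in $L^2(\mu)$.

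**(CC) fails for small $\varepsilon$.** Suppose (CC) holds, and put $\nu_\Delta=\int_\Delta P(x,\cdot)\,d\mu$. Then $\nu_{\phi^{-k}\Delta}(dt)=t^k\nu_\Delta(dt)$.

If $B'\subset\bigcup_{k\ge n}\phi^{-k}W'$, then $\nu_{B'}([0,\frac12])\le\sum_{k\ge n}2^{-k}\mu(W')$. Also $\nu_{B'}((\frac12,\infty))\le2\mu(\phi^{-1}B')$. Hence
$$\mu(B')\le2\mu(\phi^{-1}B')+2^{1-n}\mu(W').\tag{4.10}$$

Let
$$W=\{\tau_B\in\{0,\infty\}\}\cap\{\tau_A\in\{0,1,\infty\}\}.$$
By (4.2), $\mu_1(W)\le a_0+b_0+\sum_{n<0}s_n<\infty$.

Almost every orbit visits $W$ infinitely often. This is clear for orbits that visit $B\subset W$ infinitely often. Along any other orbit, eventually $\tau_B=\infty$, while $\tau_A\in\{0,\infty\}$ infinitely often.

Choose $n$ with $2^{1-n}\mu_1(W)<1/3$, and put
$$W'=W\cap X_l,\qquad B'=B\cap X_l\cap\bigcup_{k\ge n}\phi^{-k}W'.$$
As $l\to\infty$, $B'$ increases to $B$. Fix $l$ with $\mu_1(B')>1$. By (4.9), the right side of (4.10), evaluated for $\mu_1$, is less than $1$. Both $\mu_0(W')$ and $\mu_0(\phi^{-1}B')=2\mu_0(B')$ are finite. So (4.10) fails for small $\varepsilon$.

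**An explicit example.** Take the tree with a trunk indexed by $n<0$ and two branches indexed by $n\ge0$, with $\phi$ lowering $n$ by one. Give the trunk the masses $s_n$ and the branches the masses $a_n$ and $b_n$. Here the rays consist of point masses, and the argument works with $\varepsilon=0$. This operator is unitarily equivalent to a weighted shift on the tree. So the consistency criterion of [5] is not necessary either.

### 4.5. (L) without hyponormality

Now take
$$a_n=t_0^n,\qquad b_n=\sum_{j\ge2\text{ even}}c_jt_j^n,\qquad s_n=\sum_{j\text{ odd}}c_jt_j^n.$$
By (4.7) and (4.8), condition (4.4) holds and $\sum_{n<0}s_n<0.01$.

By (4.5), for a.e. $x$ the sequence $(h_k(x))_k$ is a convergent nonnegative combination of the Stieltjes moment sequences $(s_{n+k})_k$, $(a_{n+k})_k$, $(b_{n+k})_k$ and $(2^k)_k$. So (L) holds.

By (4.3) and (4.6),
$$\mu_1(B)\ge1,\qquad\mu_1(\phi^{-1}B)<0.11,\qquad\mu_1(A)\le\sum_{n<0}s_n+\sum_{n\ge0}a_n<2.$$
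Put $A'=A\cap X_l$ and $B'=B\cap X_l\cap\phi^{-1}A'$. Their indicators lie in $\mathcal D(C_\phi)$. Hyponormality would give
$$\mu(B')^2=\langle C_\phi\chi_{A'},\chi_{B'}\rangle^2\le\mu(A')\,\mu(\phi^{-1}B').$$
This is false when $l$ is chosen large and then $\varepsilon$ small. Theorem C is proved. ∎

## 5. Proof of Theorem D

Let $I=\{0,1,\dots,k+1,*\}$. Let $X$ be $\mathbb Z\times I$ with $(n,i)$ and $(n,j)$ identified whenever $n\le2$. Put $\phi(n,i)=(n-1,i)$. Let $M$ be the space of finitely supported functions on $X$, and $M_{\mathbb R}$ its real part.

For Laurent polynomials, write $u\equiv v$ if $u-v$ is a polynomial divisible by the cube of the variable. The map
$$f\mapsto\hat f(z)=\Big(\sum_nf(n,i)z^n\Big)_{i\in I}$$
identifies $M$ with the columns of mutually congruent Laurent polynomials. Under it, composition with $\phi$ becomes multiplication by $z$.

Let $\mathcal P$ be the set of $I\times I$ matrices $G(t)$ of mutually congruent Laurent polynomials with $G(t)\ge0$ for $t>0$. We regard $\operatorname{diag}G$ as an element of $M_{\mathbb R}$.

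### Step 1. An inequality implied by subnormality

For $0\le i\le k+1$ there is a polynomial $u_i$ of degree $i+2$, with only positive zeros, such that
$$u_i\equiv u_0=1-3t+2t^2.$$
Take $u_i=(1-\epsilon t)^{i+1}\big(1-(3-(i+1)\epsilon)t\big)$. The required condition is $(i+1)\epsilon^2+(3-(i+1)\epsilon)^2=5$. It has a solution in $(0,3/(i+2))$ by the intermediate value theorem.

Put
$$v=(u_0,\dots,u_{k+1},1-3t)^T,\qquad v'=(u_0,\dots,u_{k+1},1)^T,\qquad G^\circ=vv^T+\tfrac23t\,v'v'^T.$$
Every entry of $G^\circ$ is congruent to $1-\frac{16}3t+9t^2$, so $G^\circ\in\mathcal P$. Let $g^\circ=\operatorname{diag}G^\circ$.

Let $K_n((n,i),(n,j))$ be the coefficient of $t^n$ in $G^\circ_{ij}$, and let $K_n$ vanish elsewhere. The congruences make $K_n$ well defined. The kernel of Theorem B built from $K_0,\dots,K_{\deg G^\circ}$ is $G^\circ(t)$, placed on the generation $\deg G^\circ$. So, for any $\mu$ with positive finite point masses,
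$$C_\phi\text{ subnormal}\quad\Longrightarrow\quad\int g^\circ d\mu\ge0.\tag{5.1}$$

### Step 2. A closed cone

Define $\nabla\colon\mathbb C^I\to\mathbb C^{k+1}$ by $(\nabla\xi)_i=\xi_i-\xi_0$ for $1\le i\le k+1$. Call $G\in\mathcal P$ *special* if at least one of the following holds.

- **(I)** $\nabla G(t)\nabla^*$ is the mean over $|z|^2=t$ of a positive matrix polynomial $Y(z)=\sum_qY_q(z)\bar z^q$, and $a(z)Y(z)=0$ identically for some nonzero row $a$ over $\mathbb C[z]$.
- **(II)** $\operatorname{rank}G(t)\le1$ for all $t>0$.

Let $\mathcal K\subset M_{\mathbb R}$ be the cone of finite sums of diagonals of special matrices. Let $M_d\subset M_{\mathbb R}$ consist of the functions supported in $|n|\le d$. We show that $\mathcal K\cap M_d$ is closed.

Diagonal entries are nonnegative on $(0,\infty)$, so their extreme coefficients cannot cancel. Thus, if a sum of special diagonals lies in $M_d$, so does each summand.

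If $\operatorname{diag}G\in M_d$, the inequality $|G_{ij}|^2\le G_{ii}G_{jj}$ confines $G$ to a finite-dimensional space and bounds it in terms of its diagonal.

In case (I), the top homogeneous part of $\operatorname{tr}Y$ has positive circular mean, unless $Y=0$. So $Y$ has total degree at most $2d$. It is bounded in terms of $\int_{1\le|z|\le2}\operatorname{tr}Y$, and hence in terms of $G$. The existence of $a$ means that all maximal minors of $[Y_0(z)\ \cdots\ Y_{2d}(z)]$ vanish. This is a closed condition, and so is (II).

The special diagonals in $M_d$ therefore form a closed set invariant under positive scaling. The functional $g\mapsto\sum_i\int_1^2\hat g_i(t)\,dt$ is strictly positive on its nonzero elements. So the set has a compact base, and its convex hull $\mathcal K\cap M_d$ is closed.

In a real vector space of countable dimension, a convex set with closed finite-dimensional sections is closed in the finest locally convex topology [15, §6.3]. Hence $\mathcal K$ is closed.

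### Step 3. $g^\circ\notin\mathcal K$

Suppose $g^\circ$ is a sum of special diagonals. Each summand $G$ satisfies $0\le G_{ii}\le G^\circ_{ii}$ on $(0,\infty)$, so its entries are polynomials. For some summand their common value at $0$ is positive. Rescale that summand so that this value is $1$.

For $i,j\ne*$ we have $|G_{ij}|\le\text{const}\cdot|u_iu_j|(1+t)$ on $(0,\infty)$. All zeros of $u_iu_j$ are positive, so $G_{ij}/(u_iu_j)$ is a polynomial of degree at most $1$. The congruences force these polynomials to coincide:
$$G_{ij}=u_iu_j\,\ell\quad(i,j\ne*),\qquad\ell=1+\beta t.$$
Also $\deg G_{**}\le2$.

*Suppose (I) holds.* We have $\nabla G\nabla^*=\ell\,yy^T$, where $y_i=u_i-u_0$. If $\xi\perp y(t)$, the nonnegative function $\xi^*Y(z)\xi$ has mean zero on $|z|^2=t$. So the range of $Y(z)$ lies in $\mathbb C\,y(|z|^2)$ for $z\ne0$.

Since $Y$ is not identically zero, $a(z)y(z\bar z)=0$ on a nonempty open set. Hence $\sum_ia_i(z)y_i(zw)=0$ for all $z,w$. The $y_i$ have distinct degrees, so $a=0$. This is a contradiction.

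*Suppose (II) holds.* Then $|G_{0*}|^2=u_0^2\ell\,G_{**}$. So $G_{0*}=u_0\ell'$ for a polynomial $\ell'$ with $|\ell'|^2=\ell\,G_{**}$. In particular $\deg\ell'\le1$.

The congruence $G_{0*}\equiv G_{00}$ gives $\ell'\equiv u_0\ell$. Comparing coefficients of $t^2$ gives $\beta=2/3$. Then $G_{**}\equiv G_{00}$ gives $G_{**}=1-\frac{16}3t+9t^2$. So $|\ell'|^2=\ell\,G_{**}$ has degree $3$, which is impossible.

### Step 4. The measure

By the Hahn–Banach theorem there is a linear functional $L$ on $M_{\mathbb R}$ with $L\ge0$ on $\mathcal K$ and $L(g^\circ)<0$.

Each $\chi_{\{x\}}$ lies in $\mathcal K$. Indeed, for $x=(n,i)$ it is the diagonal of $t^nee^T$, where $e$ is the all-ones vector if $n\le2$ and the $i$th basis vector if $n\ge3$. After adding to $L$ a small positive multiple of $g\mapsto\sum_i\hat g_i(1)$, we may assume that
$$\mu(\{x\}):=L(\chi_{\{x\}})>0\qquad(x\in X).$$
By (5.1), $C=C_\phi$ is not subnormal in $L^2(\mu)$.

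### Step 5. Properties (1) and (2)

Let $R$ be a positive matrix polynomial of any degree. Let $f=(f_\alpha)$ be a tuple in $M$, and let $V(z)$ have columns $\hat f_\alpha(z)$. Let $G(t)$ be the mean of $VRV^*$ over $|z|^2=t$. The coefficient of $t^n$ in $G_{ij}$ is
$$\sum R^{pq}_{\alpha\beta}\,(C^pf_\alpha)(n,i)\,\overline{(C^qf_\beta)(n,j)}.$$
Hence $G\in\mathcal P$ and $\Lambda_C(R;f)=L(\operatorname{diag}G)$.

If the tuple has at most $k$ members, the polynomial matrix $\nabla V$ has more rows than columns. It is therefore annihilated by a nonzero polynomial row. So $G$ satisfies (I) with $Y=(\nabla V)R(\nabla V)^*$, and
$$\Lambda_C(R;f)\ge0\quad\text{for every positive }R\text{ of size at most }k.\tag{5.2}$$

The Halmos–Bram sum corresponds to $R_{\alpha\beta}=\bar z^\alpha z^\beta$ with $\alpha,\beta\ge0$. Here $VRV^*=ww^*$, where
$$w=\sum_\alpha\bar z^\alpha\hat f_\alpha(z)=\sum_{c\in\mathbb Z}z^cw_c(|z|^2),\qquad w_c(t)_i=\sum_{\alpha\ge0}f_\alpha(c+\alpha,i)\,t^\alpha.$$
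Thus $G=\sum_ct^cw_cw_c^*$. Each $w_c$ is polynomial, and the entries of $t^cw_c$ are mutually congruent. So each summand lies in $\mathcal P$ and satisfies (II). This proves (1) on $M$.

Truncations of any $f\in\mathcal D^\infty(C)$ to finite sets converge to $f$ in the graph norm of every power of $C$. So (1) and (5.2) extend to $\mathcal D^\infty(C)$.

Now fix $f_1,\dots,f_k\in\mathcal D^\infty(C)$. Any finite tuple in $\operatorname{span}\{C^nf_\alpha\}$ has the form $g_i=\sum_\alpha Q_{i\alpha}(C)f_\alpha$ with polynomials $Q_{i\alpha}$. For positive $R$, (5.2) gives
$$\Lambda_C(R;g)=\Lambda_C(Q^TR\,\overline Q;f)\ge0.$$
Theorem A now yields (2).

Finally, (1) for two vectors gives $|\langle Cf,g\rangle|\le\|f\|\,\|Cg\|$ on a core, so $C$ is hyponormal. Applying (2) to the vectors $\chi_{\{x\}}$ gives (L). ∎

## References

Items 1–5 are by P. Budzyński, Z. J. Jabłoński, I. B. Jung and J. Stochel.

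1. On unbounded composition operators in $L^2$-spaces, arXiv:1202.6543.
2. Unbounded subnormal composition operators in $L^2$-spaces, *J. Funct. Anal.* 269 (2015); arXiv:1303.6486.
3. Subnormality of unbounded composition operators over one-circuit directed graphs: exotic examples, *Adv. Math.* 310 (2017), 484–556.
4. Solutions to the "moment property implies subnormality" and injectivity problems for composition operators on one-circuit graphs, arXiv:2609.31173.
5. Unbounded subnormal weighted shifts on directed trees, arXiv:1105.3641.
6. Z. J. Jabłoński, I. B. Jung, J. Stochel, A non-hyponormal operator generating Stieltjes moment sequences, *J. Funct. Anal.* 262 (2012); arXiv:1110.0249.
7. A. Lambert, Subnormal composition operators, *Proc. Amer. Math. Soc.* 103 (1988), 750–754.
8. E. Bishop, Spectral theory for operators on a Banach space, *Trans. Amer. Math. Soc.* 86 (1957).
9. C. Foiaş, Décompositions en opérateurs et vecteurs propres I, *Rev. Roumaine Math. Pures Appl.* 7 (1962).
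10. D. Cichoń, J. Stochel, F. H. Szafraniec, Extending positive definiteness, *Trans. Amer. Math. Soc.* 363 (2011).
11. F. H. Szafraniec, Normals, subnormals and an open question, arXiv:0906.5412.
12. M. R. Embry, A generalization of the Halmos–Bram criterion for subnormality, *Acta Sci. Math. (Szeged)* 35 (1973).
13. S. L. Woronowicz, Positive maps of low dimensional matrix algebras, *Rep. Math. Phys.* 10 (1976).
14. J. Samsonowicz, M. Kuś, M. Lewenstein, Separability, entanglement and full families of commuting normal matrices, arXiv:0704.2597.
15. C. Berg, J. P. R. Christensen, P. Ressel, *Harmonic Analysis on Semigroups*, Springer, 1984.
16. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
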